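\documentclass[showpacs,preprintnumbers,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}
\title{Greybody factors for topological black holes of arbitrary mass\\ and a sharp quadratic area bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the absorption of a scalar field by $d$-dimensional topological Lovelock black holes of arbitrary mass. We prove that at nonzero temperature every mode contributes in the zero-frequency limit, and we find the exact law of decay of the high modes. For a massless field, and with the absorbed flux normalized to the amplitude at infinity, the total cross section of every such black hole of non-negative mass exceeds $c_dA^2/l^{d-2}$ at all frequencies, where $A$ is the horizon area and $l$ the AdS radius. We obtain the optimal constant in closed form, with $c_4=2/(5\pi)$, and show that the bound fails on suitable horizons for every negative mass.
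\end{abstract}
\maketitle

\section{Introduction}

Black holes emit thermal radiation \cite{Hawking}, but only part of it crosses the potential barrier outside the horizon. The fraction transmitted in each mode is the greybody factor, and the sum of these factors over the modes determines the emission spectrum \cite{MS,HNS,KZ}. For spherically symmetric, asymptotically flat black holes this sum is simple at low frequency. Only the lowest mode of a massless minimally coupled scalar survives, and the absorption cross section equals the horizon area $A$ \cite{DGM}.

With a negative cosmological constant the horizon can also be flat or hyperbolic, both in general relativity and in Lanczos-Lovelock gravity \cite{LL,ATZ}. Gonz\'alez, Saavedra, Campuzano and Rojas \cite{GSCR} computed the reflection and transmission coefficients of the massless hyperbolic black hole, where the wave equation is hypergeometric \cite{AMTZ}. By evaluating them in four dimensions they found that a range of modes contributes at zero frequency. They left the case of nonzero mass open. The same effect was seen for Chern-Simons black holes \cite{GPS} and for a topological Lifshitz black hole \cite{GMV}, which are also exactly solvable.

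Later progress has concerned individual modes, mostly in the language of thermal correlators. For Einstein black holes in five dimensions the radial equation is of Heun type, and its connection coefficients have been written in terms of conformal blocks for spherical \cite{DGILZ} and hyperbolic \cite{BCMM} horizons. The dependence on the frequency is given by a product over quasinormal modes \cite{DIKZ}. Modes of high momentum are known to be exponentially suppressed \cite{SS,LR,BPRSS}. To our knowledge, these works do not determine how much the additional modes contribute altogether, or what replaces the area law.

The aim of this work is to answer these questions for every dimension $d\geq4$, every Lovelock order, every mass and every compact horizon of the family of Ref.~\cite{ATZ}. We show that all modes contribute, and we obtain their asymptotic size including the prefactor. Our main result concerns their sum. With the absorbed flux normalized to the amplitude at infinity, so that the constant mode of a massless field gives $A$ at zero frequency, every black hole of non-negative mass obeys
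\begin{equation}\label{intro}
\sigma_{\rm tot}(\omega)\;\geq\;\sigma_{\rm tot}(0)\;>\;c_d\,\frac{A^2}{l^{d-2}}~,\qquad
c_4=\frac{2}{5\pi}~,\quad c_5=\frac{6}{35\pi}~,\quad\ldots
\end{equation}
Neither the constant nor the condition on the mass can be improved. In four dimensions, a horizon of genus $g\geq 2$ therefore absorbs more than $\frac85(g-1)$ times its area.

In Sec.~II we describe the backgrounds. In Sec.~III we analyze the scalar perturbations and compare them with those of the massless black hole. In Sec.~IV we obtain the coefficients and cross sections, prove Eq.~(\ref{intro}) and its extension to massive fields, and specialize to four dimensions. Section V discusses the scope of the results.

\section{Lovelock black holes in higher dimensions}

The Lanczos-Lovelock theories with a unique AdS vacuum are labelled by the highest power $k$ of the curvature in the Lagrangian, with $1\leq k\leq[\frac{d-1}{2}]$. General relativity is $k=1$, and Chern-Simons gravity is $d=2k+1$. We set $l=1$ unless it is displayed, and write $n=d-2\geq2$. The static black holes are \cite{ATZ}
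\begin{equation}\label{metric}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\sigma_\gamma^2~,\qquad
f=\gamma+r^2-\epsilon\left(\frac{r_+}{r}\right)^{s}~,
\end{equation}
where
\begin{equation}
s=\frac{d-2k-1}{k}\geq0~,\qquad \epsilon=\gamma+r_+^2~.
\end{equation}
Here $d\sigma_\gamma^2$ is the metric of a closed connected $n$-manifold $\Sigma$ of constant curvature $\gamma=+1,0,-1$ and volume $V$. The horizon area is $A=Vr_+^n$.

The mass parameter is $\mu=r_+^{d-2k-1}\epsilon^k/2G_k$. We say that the mass is positive, zero or negative according to the sign of $\epsilon$. For odd $k$ this is the sign of $\mu$, and for even $k$ it distinguishes the two branches of solutions. The case $\epsilon\leq0$ occurs only for $\gamma=-1$, and $\epsilon=0$ is the black hole of Ref.~\cite{GSCR}. We assume throughout that the surface gravity $\kappa=r_++s\epsilon/2r_+$ is positive.

With $x=r/r_+$ the metric function can be written as
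\begin{equation}\label{ff0}
f=f_0+\epsilon\,(1-x^{-s})~,\qquad f_0=r^2-r_+^2~.
\end{equation}
Hence, outside the horizon, $f\geq f_0$ if $\epsilon\geq0$ and $f\leq f_0$ if $\epsilon\leq0$. Since $0\leq1-x^{-s}\leq s\ln x\leq\frac s2(x^2-1)$, we also have
\begin{equation}\label{sandwich}
\eta_-(x^2-1)\leq f\leq\eta_+(x^2-1)~,\qquad
\eta_-=\min(r_+^2,\kappa r_+)~,\quad \eta_+=\max(r_+^2,\kappa r_+)~.
\end{equation}
The sign of $\epsilon$ has a second meaning. The horizon has intrinsic curvature $\gamma/r_+^2$, and this is at least $-1$ exactly when $\epsilon\geq0$. The proof of Eq.~(\ref{intro}) uses both properties.

\section{Scalar perturbation for a $d$-dimensional topological black hole of arbitrary mass}

Consider a non-minimally coupled field, $(\Box-m^2-\zeta\mathcal R)\phi=0$. The scalar curvature of (\ref{metric}) is $\mathcal R=-f''-2nf'/r+n(n-1)(\gamma-f)/r^2$, so the field has the squared mass
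\begin{equation}
\mathcal M^2(r)=m_{\rm eff}^2+\zeta\epsilon\,(n-s)(n-1-s)\frac{r_+^s}{r^{s+2}}~,\qquad
m_{\rm eff}^2=m^2-\zeta d(d-1)~.
\end{equation}
It is constant in general relativity, where $s=n-1$, and also when $\zeta\epsilon=0$. We put $\phi=R(r)Ye^{-i\omega t}$ with $\nabla^2_\Sigma Y=-QY$ and $\omega\geq0$. The eigenvalues, repeated according to multiplicity, are $0=Q_0<Q_1\leq Q_2\leq\cdots$. The radial equation is
\begin{equation}\label{radial}
\frac{1}{r^n}\left(r^nfR'\right)'+\left(\frac{\omega^2}{f}-\frac{Q}{r^2}-\mathcal M^2\right)R=0~.
\end{equation}
We work above the Breitenlohner-Freedman bound and define
\begin{equation}
C=\sqrt{\frac{(d-1)^2}{4}+m_{\rm eff}^2}>0~,\qquad \Delta_\pm=\frac{d-1}{2}\pm C~.
\end{equation}

In the variable $r^{-1/k}$, infinity is a regular singular point. It has the real Frobenius solutions
\begin{equation}
R_+=r^{-\Delta_+}(1+\cdots)~,\qquad R_-=r^{-\Delta_-}(1+\cdots)-b\,R_+\ln r~,
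\end{equation}
where the series in $R_-$ has no term $r^{-\Delta_+}$, and $b=0$ unless $2kC$ is an integer. Let $dr_*=dr/f$. The solution that is ingoing at the horizon, normalized by $R\simeq e^{-i\omega r_*}$, defines two coefficients through
\begin{equation}\label{D12}
R=D_1(\omega,Q)\,R_-+D_2(\omega,Q)\,R_+~.
\end{equation}
They are Wronskians of Frobenius solutions, so they are continuous in $\omega$ and entire in $Q$.

For the massless black hole they are known \cite{AMTZ,GSCR}. We need only the static solution. Write its eigenvalue as $q=\rho^2+\xi^2$, with $\rho=(n-1)/2$, so that $\xi$ is imaginary when $q<\rho^2$. Then
\[
R=r^{-\Delta_-}\,{}_2F_1\!\left(\tfrac{1-C+i\xi}{2},\tfrac{1-C-i\xi}{2};1;1-r^{-2}\right)~,
\]
and Gauss' summation formula gives $D_1(0,q)^{-2}=\Phi(q)$, where
\begin{equation}\label{Phi}
\Phi(q)=\frac{1}{\Gamma(C)^2}\,
\Gamma\!\left(\frac{1+C+i\xi}{2}\right)^{2}\Gamma\!\left(\frac{1+C-i\xi}{2}\right)^{2}~.
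\end{equation}
For $s\epsilon\neq0$, Eq.~(\ref{radial}) is in general not hypergeometric. We control it by two comparisons and an asymptotic estimate.

For the comparisons, assume that $\mathcal M^2=m_{\rm eff}^2\geq0$ is constant and that $Q\geq0$. The static solution $R_0$, with $R_0(r_+)=1$, satisfies
\begin{equation}\label{volterra}
R_0(r)=1+\int_{r_+}^r\frac{dr_1}{r_1^nf(r_1)}\int_{r_+}^{r_1}
\left(Qr_2^{n-2}+m_{\rm eff}^2r_2^n\right)R_0(r_2)\,dr_2~.
\end{equation}
Because $f$ has a simple zero, the $j$-th term of the iteration is at most $[{\rm const}\,(r-r_+)]^j/j!$ on bounded intervals, and the series converges. All its terms are non-negative and nondecreasing in $r$. Thus $R_0\geq1$ does not decay at infinity, and $D_1(0,Q)=\lim r^{\Delta_-}R_0>0$. Moreover, no term increases when $f$ is increased.

If $f$ is replaced by $f_0$, the static equation in the variable $x$ is that of the massless black hole with eigenvalue $Q/r_+^2$. Equation (\ref{ff0}) therefore gives the first comparison,
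\begin{equation}\label{comp1}
\frac{1}{D_1(0,Q)^2}\;\geq\;r_+^{-2\Delta_-}\,\Phi\!\left(\frac{Q}{r_+^2}\right)\qquad(\epsilon\geq0)~,
\end{equation}
with the opposite inequality for $\epsilon\leq0$.

The second comparison relates different frequencies. It adapts the classical argument of Sonin and P\'olya \cite{Szego}. For $\omega>0$ write $R=R_0v$. Equation (\ref{radial}) becomes
\begin{equation}\label{veq}
\frac{d}{dr_*}\left(S\frac{dv}{dr_*}\right)+\omega^2Sv=0~,\qquad S=r^nR_0^2~,
\end{equation}
and $S$ is strictly increasing. At the horizon $v\simeq e^{-i\omega r_*}$, while at infinity $v\to v_\infty=D_1(\omega,Q)/D_1(0,Q)$. Choose $\theta$ with $e^{i\theta}v_\infty=|v_\infty|$. The real function $w={\rm Re}(e^{i\theta}v)$ also solves (\ref{veq}), so
\begin{equation}
E=w^2+\frac{1}{\omega^2}\left(\frac{dw}{dr_*}\right)^2\qquad\mbox{obeys}\qquad
\frac{dE}{dr_*}=-\frac{2}{\omega^2S}\frac{dS}{dr_*}\left(\frac{dw}{dr_*}\right)^2\leq0~.
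\end{equation}
Now $E\to1$ at the horizon, and $w$ is not constant. Hence $|v_\infty|^2\leq\lim_{r\to\infty} E<1$, that is,
\begin{equation}\label{comp2}
|D_1(\omega,Q)|<D_1(0,Q)\qquad(\omega>0)~.
\end{equation}

We turn to the high modes, now for any $\zeta$ and any $C>0$. Let $p=\sqrt Q$ and
\begin{equation}\label{L}
y=\int_{r_+}^r\frac{dr}{r\sqrt f}~,\qquad L=\int_{r_+}^\infty\frac{dr}{r\sqrt f}~,\qquad
W=r^{n-1}\sqrt f~,\qquad u=W^{1/2}R~.
\end{equation}
The length $L$ is finite. On $0<y<L$ the radial equation reads
\begin{equation}
\frac{d^2u}{dy^2}=(p^2+U)\,u~,\qquad
U=W^{-1/2}\frac{d^2W^{1/2}}{dy^2}+\mathcal M^2r^2-\frac{\omega^2r^2}{f}~.
\end{equation}
Near the horizon $r$ is an even analytic function of $y$, with $\sqrt f=\kappa r_+y\,[1+O(y^2)]$. Near infinity, with $\bar y=L-y$, we have $r=\bar y^{-1}[1+O(\bar y^2)]$ and $W=\bar y^{-n}[1+O(\bar y^2)]$. These expansions can be differentiated, and they give
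\begin{equation}
U=\frac{(-i\omega/\kappa)^2-\frac14}{y^2}+O(1)\quad(y\leq L/2)~,\qquad
U=\frac{C^2-\frac14}{\bar y^2}+O(1)\quad(\bar y\leq L/2)~.
\end{equation}
On each half of the interval we thus have a Bessel equation, of order $a=-i\omega/\kappa$ or $a=C$, with a bounded perturbation independent of $p$.

We estimate the effect of the perturbation by the standard method \cite{Olver}. Put $\mathcal I_a(z)=\sqrt zI_a(z)$, $\mathcal K_a(z)=\sqrt zK_a(z)$ and $a_0={\rm Re}\,a$. Variation of constants leads to a Volterra equation with kernel
\[
G(y,y')=p^{-1}\left[\mathcal I_a(py)\mathcal K_a(py')-\mathcal K_a(py)\mathcal I_a(py')\right]~.
\]
The integral representations of the Bessel functions give $|\mathcal I_a|\leq{\rm const}\,\mathcal I_{a_0}$ and $|\mathcal K_a|\leq\mathcal K_{a_0}$. The product $\mathcal I_{a_0}\mathcal K_{a_0}$ is bounded and the ratio $\mathcal I_{a_0}/\mathcal K_{a_0}$ increases. Consequently
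\begin{equation}\label{kernel}
|G(y,y')|\frac{\mathcal I_{a_0}(py')}{\mathcal I_{a_0}(py)}\leq\frac{\rm const}{p}\quad(y'\leq y)~,\qquad
|G(y,y')|\frac{\mathcal K_{a_0}(py')}{\mathcal K_{a_0}(py)}\leq\frac{\rm const}{p}\quad(y'\geq y)~,
\end{equation}
uniformly for bounded $\omega$. By the first bound, the solution that starts as $y^{1/2+a}$ has at $y=L/2$ the value
\[
\Gamma(1+a)\left(\frac2p\right)^a\frac{e^{pL/2}}{\sqrt{2\pi p}}\left[1+O(p^{-1})\right]~.
\]
Differentiating the Volterra equation shows that its logarithmic derivative there is $p+O(1)$.

Up to a constant phase, the ingoing solution starts as $u\simeq(\kappa r_+^n)^{1/2}y^{1/2-i\omega/\kappa}$. At the other end $u_+=W^{1/2}R_+\simeq\bar y^{1/2+C}$. Their Wronskian is $u_+\partial_yu-u\,\partial_yu_+=2CD_1$. Evaluating it at $L/2$, and using $|\Gamma(1+iz)|^2=\pi z/\sinh\pi z$, we find
\begin{equation}\label{D1asym}
|D_1|^2=\frac{r_+^n\,\omega\,\Gamma(C)^2}{4\pi\sinh(\pi\omega/\kappa)}
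\left(\frac2p\right)^{2C}e^{2Lp}\left[1+O(p^{-1})\right]~.
\end{equation}
This holds uniformly for bounded $\omega$, including $\omega=0$.

To find $D_2$ we take $C$ non-integer, as in Ref.~\cite{GSCR}. At $\bar y=L/2$ the value and derivative of $u$ are those of a multiple of $\mathcal K_C(p\bar y)+O(p^{-1})e^{-pL}\mathcal I_C(p\bar y)$. The second bound in (\ref{kernel}) then gives $u\propto\mathcal K_C(p\bar y)[1+O(p^{-1})]$ on $0<\bar y\leq L/2$. At fixed $X=p/r$, a multiple of $R$ therefore tends to $X^{(n+1)/2}K_C(X)$.

In the variable $X$, Eq.~(\ref{radial}) depends analytically on $p^{-1/k}$ and becomes Bessel's equation at $p=\infty$. Its Frobenius solutions $\tilde R_\pm$ tend to $2^{\pm C}\Gamma(1\pm C)X^{(n+1)/2}I_{\pm C}(X)$. Since these contain no logarithm, the coefficient $\tilde b=bp^{-2C}$ of the logarithm in $\tilde R_-$ is $O(p^{-1/k})$. Equation (\ref{D12}) reads
\[
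R=D_1p^{-\Delta_-}\left[\tilde R_-+\left(p^{-2C}\frac{D_2}{D_1}-\tilde b\ln p\right)\tilde R_+\right]~.
\]
Comparing this with $K_C\propto I_{-C}-I_C$ we obtain
\begin{equation}\label{D2asym}
\frac{D_2}{D_1}=\frac{\Gamma(-C)}{\Gamma(C)}\left(\frac p2\right)^{2C}[1+o(1)]~.
\end{equation}

\section{Reflection and absorption coefficients. Total absorption cross section in $d$ dimensions}

The flux $r^nf\,{\rm Im}(R^*R')$ is conserved. Equating its values at infinity and at the horizon gives
\begin{equation}\label{flux}
2C\,{\rm Im}(D_1^*D_2)=\omega r_+^n~.
\end{equation}
Following Refs.~\cite{BSS,GSCR}, we separate incoming and outgoing waves by writing $D_1=D_{\rm in}+D_{\rm out}$ and $D_2=ih(D_{\rm out}-D_{\rm in})$, with a constant $h<0$. By (\ref{flux}),
\[
4|D_{\rm in,out}|^2=|D_1|^2+\frac{|D_2|^2}{h^2}\pm\frac{\omega r_+^n}{C|h|}~,
\]
and the reflection and absorption coefficients are
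\begin{equation}
\Re=\frac{|D_{\rm out}|^2}{|D_{\rm in}|^2}~,\qquad
\mathfrak U=\frac{\omega r_+^n}{2C|h||D_{\rm in}|^2}=1-\Re~.
\end{equation}
The cross section of Ref.~\cite{GSCR} is $\mathfrak U/\omega$. We multiply it by a constant, the same for all modes and frequencies, and define
\begin{equation}\label{sigmah}
\sigma^h(\omega,Q)=\frac{C|h|V}{2}\,\frac{\mathfrak U}{\omega}
=\frac{A}{|D_1|^2+|D_2|^2/h^2+\omega r_+^n/(C|h|)}~.
\end{equation}
This normalization is fixed by the area law. For $\mathcal M=0$ and $Q=\omega=0$ the solution is $R=1$, so $\sigma^h=A$ for every $h$.

As $|h|$ grows, $\sigma^h$ increases to
\begin{equation}\label{sigma}
\sigma(\omega,Q)=\frac{A}{|D_1|^2}=\frac{2CV}{\omega}\,{\rm Im}\frac{D_2}{D_1}~.
\end{equation}
This quantity contains no free parameter. It measures the flux absorbed for a given amplitude at infinity, and it is the usual holographic cross section, proportional to the spectral function divided by the frequency \cite{SS,IL}. Each mode is emitted at the rate $\mathfrak U\,d\omega/[2\pi(e^{2\pi\omega/\kappa}-1)]$, so the total emission is governed by
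\begin{equation}
\sigma^h_{\rm tot}(\omega)=\sum_j\sigma^h(\omega,Q_j)~,\qquad
\sigma_{\rm tot}(\omega)=\sum_j\sigma(\omega,Q_j)=\lim_{|h|\to\infty}\sigma^h_{\rm tot}(\omega)~.
\end{equation}

The range of modes found in Refs.~\cite{GSCR,GPS} can now be identified. The coefficients $D_1$ and $D_2$ are finite at $\omega=0$ and cannot both vanish, so $0<\sigma^h(0,Q)<\infty$. Thus \emph{every mode contributes at zero frequency, for all $d$, $k$, $\gamma$, $\mu$, $\zeta$ and $h$}. By Eqs.~(\ref{D1asym}) and (\ref{D2asym}), the high modes contribute
\begin{eqnarray}
\sigma(\omega,Q)&=&\frac{4\pi V}{\Gamma(C)^2}\,\frac{\sinh(\pi\omega/\kappa)}{\omega}
\left(\frac Q4\right)^{C}e^{-2L\sqrt Q}\left[1+O(Q^{-1/2})\right]~,\label{tail}\\
\sigma^h(\omega,Q)&=&\frac{4\pi Vh^2}{\Gamma(-C)^2}\,\frac{\sinh(\pi\omega/\kappa)}{\omega}
\left(\frac Q4\right)^{-C}e^{-2L\sqrt Q}\left[1+o(1)\right]~,\label{tailh}
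\end{eqnarray}
where the second formula requires non-integer $C$. The exponential is the tunneling factor familiar from black branes \cite{SS,BPRSS}. By Weyl's law the number of eigenvalues below $Q$ is $O(Q^{n/2})$. Hence the sum over the high modes converges uniformly for bounded $\omega$, and the limit $\omega\to0$ can be taken term by term.

\subsection{Sharp lower bound}

From now on $\mathcal M^2=m_{\rm eff}^2\geq0$ is constant, so that $C\geq\rho+1$. For $\epsilon\geq0$, the comparisons (\ref{comp2}) and (\ref{comp1}) give
\begin{equation}\label{step1}
\sigma_{\rm tot}(\omega)\geq\sigma_{\rm tot}(0)\geq A\,r_+^{-2\Delta_-}\sum_j\Phi(q_j)~,
\qquad q_j=\frac{Q_j}{r_+^2}~.
\end{equation}
The $q_j$ are the Laplace eigenvalues of the horizon with its induced metric. They are not known in general, but the sum can be bounded without them.

The product formula for the Gamma function turns Eq.~(\ref{Phi}) into
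\begin{equation}
\Phi(q)=\Phi(0)\prod_{i=0}^\infty\left(1+\frac{q}{\lambda_i}\right)^{-2}~,\qquad
\lambda_i=(2i+1+C)^2-\rho^2>0~.
\end{equation}
The factor $(1+q/\lambda)^{-1}$ is the Laplace transform of the probability density $\lambda e^{-\lambda\tau}$. Take two independent random variables with this density for each $\lambda_i$. Their total sum is almost surely finite, because $\sum_i\lambda_i^{-1}<\infty$. If $\nu$ is its distribution multiplied by $\Phi(0)$, then
\begin{equation}\label{laplace}
\Phi(q)=\int_0^\infty e^{-q\tau}d\nu(\tau)~,\qquad
\sum_j\Phi(q_j)=\int_0^\infty Z(\tau)\,d\nu(\tau)~,\qquad Z(\tau)=\sum_je^{-q_j\tau}~.
\end{equation}
The measure $\nu$ is positive and has unbounded support. The sum over modes is thus a positive average of the heat trace $Z$ of the horizon.

We now use the theorem of Cheeger and Yau \cite{CY}. On a complete $n$-manifold with Ricci curvature at least $(n-1)K$, the heat kernel is bounded below by that of the simply connected space of constant curvature $K$, at the same distance and time. For $\epsilon\geq0$ the horizon satisfies this hypothesis with $K=-1$. Therefore
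\begin{equation}\label{CYeq}
Z(\tau)\geq A\,P(\tau)~,
\end{equation}
where $P$ is the heat kernel of the hyperbolic space $H^n$ at coincident points \cite{Camporesi},
\begin{equation}
P(\tau)=\int_0^\infty e^{-(\rho^2+\xi^2)\tau}\,\varpi(\xi)\,d\xi~,\qquad
\varpi(\xi)=\frac{1}{2^{n-1}\pi^{n/2}\Gamma(n/2)}\left|\frac{\Gamma(\rho+i\xi)}{\Gamma(i\xi)}\right|^2~.
\end{equation}
The inequality (\ref{CYeq}) is strict for large $\tau$, since $Z\geq1$ and $P\to0$. Integrating it against $\nu$ gives
\begin{equation}\label{step2}
\sum_j\Phi(q_j)>A\,c_d(C)~,\qquad
c_d(C)=\int_0^\infty P\,d\nu=\int_0^\infty\Phi(\rho^2+\xi^2)\,\varpi(\xi)\,d\xi~.
\end{equation}

The last integral follows from the formula of de Branges and Wilson \cite{Wilson}, valid for $a_1,\ldots,a_4>0$,
\begin{equation}\label{wilson}
\frac{1}{2\pi}\int_0^\infty\left|\frac{\prod_{j=1}^4\Gamma(a_j+iz)}{\Gamma(2iz)}\right|^2dz
=\frac{\prod_{j<j'}\Gamma(a_j+a_{j'})}{\Gamma(a_1+a_2+a_3+a_4)}~.
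\end{equation}
Put $\xi=2z$. The duplication formula gives $|\Gamma(\rho+2iz)|^2=2^{n-3}\pi^{-1}|\Gamma(\frac\rho2+iz)\Gamma(\frac{\rho+1}{2}+iz)|^2$. So (\ref{wilson}) applies with $a_1=a_2=\frac{1+C}{2}$, $a_3=\frac\rho2$ and $a_4=\frac{\rho+1}{2}$. Since $\Delta_+=\rho+1+C$, the result is
\begin{equation}\label{cd}
c_d(C)=\frac{\Gamma(1+C)\,\Gamma(\frac{\Delta_+}{2})^2\,\Gamma(\frac{\Delta_++1}{2})^2}
{\pi^{n/2}\,\Gamma(C)^2\,\Gamma(\Delta_++\frac12)}
=\frac{4^{1-\Delta_+}\,\pi^{2-d/2}\,C\,\Gamma(\Delta_+)^2}{\Gamma(C)\,\Gamma(\Delta_++\frac12)}~.
\end{equation}

We combine (\ref{step1}) with (\ref{step2}) and restore $l$, taking $D_1$ to be the coefficient of $(l/r)^{\Delta_-}$. \emph{For every black hole (\ref{metric}) with $\epsilon\geq0$, every field of constant squared mass $m_{\rm eff}^2\geq0$ and every frequency,}
\begin{equation}\label{main}
\sigma_{\rm tot}(\omega)\;\geq\;\sigma_{\rm tot}(0)\;>\;
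c_d(C)\left(\frac{r_+}{l}\right)^{2C-d+1}\frac{A^2}{l^{d-2}}~.
\end{equation}
For a massless field $2C=d-1$, and this is Eq.~(\ref{intro}).

To test its sharpness we use a tower of coverings, as in Ref.~\cite{DW}. Let $\Sigma=H^n/\Gamma$ be compact. The group $\Gamma$ is finitely generated and linear, hence residually finite. It therefore has nested normal subgroups $\Gamma_i$ of finite index with trivial intersection. Let $\Sigma_i=H^n/\Gamma_i$, let $\mathcal D$ be a fundamental domain of $\Gamma$, and let $P(\tau;z,z')$ be the heat kernel of $H^n$. Since $\Gamma_i$ is normal, the method of images gives the heat trace of $\Sigma_i$ per unit volume as
\begin{equation}
\frac{1}{{\rm Vol}(\mathcal D)}\int_{\mathcal D}\sum_{\alpha\in\Gamma_i}P(\tau;z,\alpha z)\,dz~.
\end{equation}
As $i\to\infty$ this decreases to the identity term $P(\tau)$. For the black holes with sections $\Sigma_i$ and a fixed $r_+$, dominated convergence in (\ref{laplace}) then yields
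\begin{equation}\label{limit}
\frac1A\sum_j\Phi(q_j)\;\longrightarrow\;\int_0^\infty r_+^{-n}P(\tau/r_+^2)\,d\nu(\tau)~.
\end{equation}

For $\epsilon=0$ we have $r_+=1$, and (\ref{comp1}) is an equality. Thus $\sigma_{\rm tot}(0)/A^2\to c_d(C)$. \emph{The constant in (\ref{main}) is optimal, and it is approached by massless black holes.}

For $\epsilon<0$ we have $r_+<1$, and (\ref{comp1}) is reversed. The integrand in (\ref{limit}) is the heat kernel of a hyperbolic space of curvature $-1/r_+^2<-1$. It is at most $P(\tau)$, by the Cheeger-Yau theorem applied to $H^n$ with $K=-1/r_+^2$. It is strictly smaller for large $\tau$, because $\ln P(\tau)\sim-\rho^2\tau$. The limit (\ref{limit}) is then less than $c_d(C)$. \emph{For every negative mass, the bound (\ref{main}) fails at $\omega=0$ on $\Sigma_i$ for all large $i$.}

\subsection{Dependence on the mass and on the shape of the horizon}

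Let $\mathcal M=0$. Equation (\ref{volterra}) then reads
\begin{equation}\label{volterrax}
R_0(x)=1+Q\int_1^x\frac{dx_1}{x_1^nf}\int_1^{x_1}x_2^{n-2}R_0\,dx_2~,\qquad
f=r_+^2(x^2-x^{-s})+\gamma(1-x^{-s})~,
\end{equation}
and $D_1(0,Q)=R_0(\infty)$. For $f=\eta(x^2-1)$ this is the massless problem with eigenvalue $Q/\eta$. Hence Eq.~(\ref{sandwich}) encloses each mode between two closed expressions, for either sign of the mass,
\begin{equation}\label{twosided}
\Phi(Q/\eta_-)\;\leq\;\frac{\sigma(0,Q)}{A}\;\leq\;\Phi(Q/\eta_+)\;\leq\;1~.
\end{equation}
The two expressions coincide for the massless and Chern-Simons black holes, where $s\epsilon=0$.

The ratio $N=\sigma_{\rm tot}(0)/A$ is the effective number of modes that contribute. Fix $\Sigma$. As $r_+\to\infty$ we have $\eta_+=O(r_+^2)$. The upper bound in (\ref{twosided}), the exponential decay of $\Phi$ in $\sqrt q$ and Weyl's law give $N=O(r_+^n)$. Together with (\ref{main}), this shows that $\sigma_{\rm tot}(0)$ grows as $A^2$, up to constant factors.

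At each $x>1$ the function $f$ in (\ref{volterrax}) increases strictly with $r_+$. So does $\sigma(0,Q)/A$ for each $Q>0$. Keeping only the first iteration we also have
\begin{equation}
D_1(0,Q)\geq1+\frac{Q}{n-1}\int_1^\infty\frac{x^{n-1}-1}{x^nf}\,dx~.
\end{equation}
By monotone convergence, this integral diverges as $r_+$ decreases to the lower end of its range. There are three cases. For $\gamma=-1$ and $s>0$ the end is the extremal radius $r_+^2=s/(s+2)$, where $f$ has a double zero at $x=1$. For $\gamma=0$ or $s=0$, $f\to0$ as $r_+\to0$. For $\gamma=1$ and $s>0$, $f\to1-x^{-s}$ as $r_+\to0$, and the integrand falls only as $1/x$.

In this limit all modes with $Q>0$ therefore drop out, and dominated convergence gives $N\to1$. \emph{As $r_+$ runs over its range, $N$ increases strictly from $1$ to $\infty$.} The area law of Ref.~\cite{DGM} is recovered only at the lower end. Since $A\leq\sigma^h_{\rm tot}(0)\leq\sigma_{\rm tot}(0)$, it is recovered there for every $h$.

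The heat trace representation also extends to every mass. We apply to the variable $Q$ the Hadamard factorization that Ref.~\cite{DIKZ} applies to the frequency. For complex $Q$, Eq.~(\ref{volterrax}) gives $|D_1(0,Q)|\leq D_1(0,|Q|)$. By (\ref{D1asym}), the entire function $D_1(0,Q)$ thus has order $1/2$. At any of its zeros $R_0\propto R_+$, and an integration by parts of (\ref{radial}) gives
\[
\int_{r_+}^\infty\left(r^nf|R_0'|^2+Q\,r^{n-2}|R_0|^2\right)dr=0~.
\]
The zeros therefore lie at points $Q=-\Lambda_i<0$, where the $\Lambda_i$ are the squared static screening masses. Hadamard's theorem gives $D_1(0,Q)=\prod_i(1+Q/\Lambda_i)$, with $\sum_i\Lambda_i^{-1}<\infty$. The argument that led to (\ref{laplace}) now yields
\begin{equation}\label{exactheat}
\sigma_{\rm tot}(0)=A\int_0^\infty\sum_je^{-Q_j\tau}\,d\nu_f(\tau)~,
\end{equation}
where the probability measure $\nu_f$ on $(0,\infty)$ does not depend on the shape of $\Sigma$.

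For a flat torus the heat trace is the theta function of the dual lattice. Among plane lattices of given covolume, the hexagonal lattice is the unique minimizer of this function for every $\tau$, up to isometry \cite{Montgomery}. In dimensions 8 and 24 the minimum is attained for every $\tau$ by the $E_8$ and Leech lattices \cite{CKMRV}. Each of these lattices is similar to its dual. Thus, \emph{among toroidal black holes with given $k$, $r_+$ and $A$, the least value of $\sigma_{\rm tot}(0)$ is attained by the hexagonal torus in $d=4$, the $E_8$ torus in $d=10$ and the Leech torus in $d=26$.}

\subsection{4-dimensional case}

For $d=4$ we have $k=s=1$, and the effective mass is constant for any $\zeta$. Take $m_{\rm eff}=0$, the case examined most closely in Ref.~\cite{GSCR}. Then $C=3/2$, $\Delta_+=3$, and
\begin{equation}
\Phi\!\left(\tfrac14+\xi^2\right)=\frac4\pi\,
\Gamma\!\left(\tfrac54+\tfrac{i\xi}{2}\right)^2\Gamma\!\left(\tfrac54-\tfrac{i\xi}{2}\right)^2~,\qquad
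c_4=\frac{2}{5\pi}~.
\end{equation}
An orientable horizon of genus $g\geq2$ has area $A=4\pi(g-1)r_+^2$. For $\mu\geq0$, that is $r_+\geq l$, Eqs.~(\ref{twosided}) and (\ref{main}) become
\begin{equation}
\Phi\!\left(\frac{Ql^2}{r_+^2}\right)\leq\frac{\sigma(0,Q)}{A}\leq
\Phi\!\left(\frac{2Ql^2}{3r_+^2-l^2}\right)~,\qquad
\sigma_{\rm tot}(\omega)>\frac85\,(g-1)\,\frac{r_+^2}{l^2}\,A~.
\end{equation}
Even in genus two the cross section exceeds the area by more than 60 percent, whatever the shape of the surface.

For $\mu=0$ the excess over the bound can be found exactly. Selberg's trace formula \cite{Buser} applies to an even function $H(\xi)=\int e^{i\xi u}\hat H(u)\,du$ that is analytic and rapidly decreasing in a strip wider than $|{\rm Im}\,\xi|\leq\frac12$. It states that
\[
\sum_jH(\xi_j)=(g-1)\int_{-\infty}^\infty\xi\tanh(\pi\xi)\,H(\xi)\,d\xi
+\sum_c\sum_{i=1}^\infty\frac{\ell_c\,\hat H(i\ell_c)}{2\sinh(i\ell_c/2)}~.
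\]
Here $Q_j=\frac14+\xi_j^2$, the index $c$ runs over the oriented primitive closed geodesics of $\Sigma$, with lengths $\ell_c$, and the integer $i$ counts their repetitions. The function $H(\xi)=\Phi(\frac14+\xi^2)$ is analytic for $|{\rm Im}\,\xi|<\frac52$ and decays exponentially. By Euler's beta integral it equals $\frac{9}{32}$ times the square of the Fourier transform of $(\cosh u)^{-5/2}$. Therefore
\begin{equation}\label{selberg}
\frac{\sigma_{\rm tot}(0)}{A}=\frac85\,(g-1)+\frac{9}{64}\sum_c\sum_{j=1}^\infty
\frac{\ell_c}{\sinh(j\ell_c/2)}\int_{-\infty}^\infty\frac{du}{\left[\cosh u\,\cosh(j\ell_c-u)\right]^{5/2}}~.
\end{equation}
The first term is topological, and each closed geodesic adds a positive amount.

\section{Discussion and comments}

We have treated the case $\mu\neq0$ left open in Ref.~\cite{GSCR}, for all dimensions and Lovelock orders. The range of modes observed there is the whole spectrum. Its apparent end is the exponential decay (\ref{tailh}), whose rate is set by the length $L$, equal to $\pi/2$ for the massless black hole. Thus the effect requires neither zero mass nor a hyperbolic horizon.

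The sum over the modes obeys the bound (\ref{main}), which for a massless field is quadratic in the area. The massless black hole fixes the optimal constant. It also separates the masses for which the bound always holds from those for which it can fail. There is no conflict with Ref.~\cite{DGM}, because the bound is trivial for a spherical black hole with $r_+\ll l$, where $N\to1$.

The results have different ranges of validity. The contribution of every mode and the law (\ref{tail}) hold for any coupling $\zeta$ and any effective mass above the Breitenlohner-Freedman bound. The same is true of (\ref{tailh}), for every $h<0$, when $C$ is not an integer. The bound (\ref{main}) requires a constant, non-negative squared mass, since the comparisons rely on the positivity of (\ref{volterra}). It concerns the cross section (\ref{sigma}), which is independent of $h$. By monotone convergence, $\sigma^h_{\rm tot}(\omega)$ also exceeds the right-hand side of (\ref{main}) once $|h|$ is large enough, for a given black hole and frequency. We do not claim this for small $|h|$. None of the arguments needs a closed form for $D_1$ and $D_2$ at nonzero mass, and we have not given one.

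Two questions remain open. One is whether a bound like (\ref{main}) holds for $m_{\rm eff}^2<0$. The other is which surface of a given genus absorbs least. By Eq.~(\ref{exactheat}), a surface that minimized the heat trace at all times would answer it for every mass. A related question for the thermodynamics of a free field in genus two is studied in Ref.~\cite{Oliveira}.

\end{document}
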